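# A short proof that the transposition rule has optimal logarithmic tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Momčilović showed that the search cost of the transposition rule on an infinite list has an asymptotically optimal logarithmic tail when requests follow a power law or an asymptotically geometric law. Their proof couples the list with an exclusion process and computes the stationary law of that process. We replace both steps by an inequality for a single request, followed by induction on time. The proof is elementary and self-contained, and its bounds hold at every time. For power laws it shows that the tail itself is optimal up to a constant factor.

## 1. Introduction

Let $\pi_1\ge\pi_2\ge\cdots$ be a probability distribution on the items $1,2,\dots$, and let $R$ have law $\pi$. The items are kept in a list, initially in the order $1,2,\dots$. At times $t=0,1,\dots$, independent requests $R(t)$ with law $\pi$ arrive. The *transposition rule* swaps the requested item with its predecessor, and does nothing if the item is already first.

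Let $X_i(t)$ be the position of item $i$ just before request $R(t)$ is served. The *search cost* is $C(t)=X_{R(t)}(t)$. The best static list has search cost $R$.

Following [3], we say that $\pi$ is

- a *power law* with parameter $\alpha>1$ if $\pi_i=ci^{-\alpha}$ for all $i$;
- *asymptotically geometric* with parameter $\nu\in(0,1)$ if $i^{-1}\log\pi_i\to\log\nu$.

Throughout, $x$ and $t$ are nonnegative integers.

**Theorem.** *For both families,*

$$
\lim_{x\to\infty}\frac{\log\mathbb P[C(t)>x]}{\log\mathbb P[R>x]}=1\qquad\text{uniformly in }t\ge0. \tag{1}
$$

*More precisely, for all $x$ and $t$ we have $\mathbb P[C(t)>x]\ge\mathbb P[R>x]$ and the following upper bounds.*

*(a) If $\pi$ is a power law, then $\mathbb P[C(t)>x]\le(2\alpha-1)\,\mathbb P[R>x]$.*

*(b) If $\pi$ is asymptotically geometric and $1<\theta<1/\nu$, then $\mathbb P[C(t)>x]\le K\theta^{-x}$, where $K<\infty$ depends only on $\pi$ and $\theta$.*

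### Previous results

The main theorem of Gamarnik and Momčilović [3, Theorem 1] states that $\limsup_{x\to\infty}\limsup_{t\to\infty}$ of the ratio in (1) equals $1$. This follows at once from (1).

Their proof embeds the requests in Poisson processes and builds a second list with modified request streams and a reordering operator. It shows that this list dominates the original one pathwise and projects to an asymmetric exclusion process. It then computes the partition function of that process and the stationary law of its last particle. I know of no other proof for the infinite list.

Recent work treats arbitrary distributions on a finite list of $N$ items. Write $\mathrm{OPT}=\mathbb E R$.

- Coester [1] proved that the stationary expected cost is at most $\mathrm{OPT}+1$. His key inequality, proved by a combinatorial injection, is $\sum_{i<j}(\pi_i-\pi_j)\,\mathbb P[j\text{ precedes }i]\le\pi_j$. Summing it over $j>x$ also shows that the stationary tail of a finite list is within a factor $2$ of optimal.
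- Mizgerd [5] proved that the expected cost is $\mathrm{OPT}+O(1)$ after a number of requests polynomial in $N$, from any initial order. His proof uses a coupling with an exclusion process, canonical paths and entropy estimates.

Deducing the theorem of [3] from bounds for finite lists would require a further argument to exchange the limits $t\to\infty$ and $N\to\infty$.

### What is new

The main contribution is the proof. It works with the original list in discrete time and uses no auxiliary process, coupling, stationary distribution or Markov chain convergence theorem. It also gives more than [3] in three respects.

1. The conclusion is uniform in time.
2. Part (a) compares the tails themselves, and not only their logarithms.
3. Part (b) uses only the stated hypothesis $i^{-1}\log\pi_i\to\log\nu$. The proof in the arXiv version of [3] uses $\pi_{i+1}/\pi_i\to\nu$. That condition is strictly stronger, as the example $\pi_i\propto\nu^{2\lceil i/2\rceil}$ shows.

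Three ingredients are borrowed. Separating the $n$ most popular items from the rest is the starting point of [3]. Exponentiating a particle count is Gärtner's discrete Hopf–Cole transform [2], which gives a linear equation for the exclusion process; see Labbé and Lacoin [4, Section 3.3]. Expansion in the gaps $\pi_n-\pi_{n+1}$ also appears in [1]. The observation made here is that the Hopf–Cole equation holds as an *inequality* for the list itself, and that this inequality suffices.

## 2. The key lemma

Let

$$
H_{n,x}(t)=\#\{i\le n: X_i(t)>x\}
$$

be the number of items among $1,\dots,n$ that lie beyond position $x$.

**Lemma.** *Let $\pi$ be any nonincreasing distribution. If $\theta>1$ and $\pi_n\ge\theta\pi_{n+1}$, then for all $x$ and $t$,*

$$
\mathbb E\,H_{n,x}(t)\le\frac{\theta^{\,n-x}}{\theta-1}. \tag{2}
$$

*Proof.* Put $b=\pi_{n+1}$ and $a=\theta b$, so that $a+b\le\pi_n+\pi_{n+1}\le1$. Call the items $1,\dots,n$ *heavy* and the others *light*. Each heavy item is requested with probability at least $a$, and each light item with probability at most $b$.

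Set $F_x(t)=\theta^{H_{n,x}(t)}$. Condition on the list at time $t$, and write $F_x$ for $F_x(t)$. We claim that for $x\ge1$,

$$
\mathbb E\big[F_x(t+1)-F_x\,\big|\,\text{list at time }t\big]\le b\,(F_{x-1}-F_x)+a\,(F_{x+1}-F_x). \tag{3}
$$

Only a request for the item in position $x+1$ can change $F_x$. There are four cases, according to the items in positions $x$ and $x+1$.

| Positions $x,\ x+1$ | $F_{x-1}$ | $F_{x+1}$ | Effect of the next request on $F_x$ | Right side of (3) |
|---|---|---|---|---|
| light, light | $F_x$ | $F_x$ | none | $0$ |
| heavy, heavy | $\theta F_x$ | $F_x/\theta$ | none | $0$, since $a=\theta b$ |
| heavy, light | $\theta F_x$ | $F_x$ | multiplied by $\theta$ with probability at most $b$ | $b(\theta-1)F_x$ |
| light, heavy | $F_x$ | $F_x/\theta$ | divided by $\theta$ with probability at least $a$ | $-a(1-1/\theta)F_x$ |

In each case (3) holds.

We now show by induction on $t$ that

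$$
\mathbb E\,F_x(t)\le1+\theta^{\,n-x}\qquad\text{for all }x\ge0. \tag{4}
$$

This holds for $t=0$ because $F_x(0)=\theta^{\max(n-x,0)}$. It holds for $x=0$ at all times because $F_0(t)=\theta^n$. For $x\ge1$, inequality (3) and the induction hypothesis give

$$
\begin{aligned}
\mathbb E\,F_x(t+1)&\le b\,\mathbb E\,F_{x-1}(t)+(1-a-b)\,\mathbb E\,F_x(t)+a\,\mathbb E\,F_{x+1}(t)\\
&\le1+\theta^{\,n-x}\,(b\theta+1-a-b+a/\theta)\\
&=1+\theta^{\,n-x}.
\end{aligned}
$$

This proves (4). Since $\theta^h\ge1+(\theta-1)h$ for every integer $h\ge0$, (2) follows. ∎

## 3. Proof of the theorem

The request $R(t)$ is independent of the list at time $t$, and $\pi_i=\sum_{n\ge i}(\pi_n-\pi_{n+1})$. Exchanging sums of nonnegative terms gives

$$
\mathbb P[C(t)>x]=\sum_{i\ge1}\pi_i\,\mathbb P[X_i(t)>x]=\sum_{n\ge1}(\pi_n-\pi_{n+1})\,\mathbb E\,H_{n,x}(t). \tag{5}
$$

**The lower bound.** Only $x$ items fit in the first $x$ positions, so $H_{n,x}(t)\ge n-x$. Hence

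$$
\mathbb P[C(t)>x]\ge\sum_{n>x}(\pi_n-\pi_{n+1})(n-x)=\mathbb P[R>x]. \tag{6}
$$

**Power laws.** The ratios $\theta_n=\pi_n/\pi_{n+1}=(1+1/n)^\alpha$ exceed $1$ and decrease in $n$. For $n\le x$, the lemma with $\theta=\theta_n$ bounds the $n$th term of the last sum in (5) by

$$
\frac{\pi_{n+1}}{\theta_n^{\,x-n}}\le\frac{\pi_{n+1}}{\theta_{n+1}\cdots\theta_x}=\pi_{x+1}.
$$

For $n>x$, use $H_{n,x}(t)\le n=(n-x)+x$. By the identity in (6), these terms sum to at most $\mathbb P[R>x]+x\pi_{x+1}$. Therefore

$$
\mathbb P[C(t)>x]\le\mathbb P[R>x]+2x\pi_{x+1}.
$$

Part (a) follows, because

$$
\mathbb P[R>x]\ge\int_{x+1}^\infty cu^{-\alpha}\,du=\frac{(x+1)\pi_{x+1}}{\alpha-1}.
$$

By (a) and (6), the two logarithms in (1) differ by at most $\log(2\alpha-1)$. Since $\log\mathbb P[R>x]\to-\infty$, this proves (1) for power laws.

**Asymptotically geometric laws.** Fix $\theta\in(1,1/\nu)$ and put $q_i=\pi_i\theta^i$. Then $\log q_i\sim-\delta i$, where $\delta=-\log(\nu\theta)>0$. In particular $q_i\to0$, so for each $n$ we may choose an index $m(n)\ge n$ that maximizes $q_m$ over $m\ge n$. This choice has two consequences.

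- Since $q_{m(n)}\ge q_{m(n)+1}$, we have $\pi_{m(n)}\ge\theta\pi_{m(n)+1}$. So the lemma applies at $m(n)$.
- Since $q_{m(n)}\ge q_n$, we have $(\delta+o(1))\,m(n)\le(\delta+o(1))\,n$. So $m(n)/n\to1$.

As $H_{n,x}\le H_{m(n),x}$, equations (5) and (2) give

$$
\mathbb P[C(t)>x]\le\sum_{n\ge1}\pi_n\,\mathbb E\,H_{m(n),x}(t)\le\frac{\theta^{-x}}{\theta-1}\sum_{n\ge1}\pi_n\theta^{m(n)}.
$$

The last series converges by the root test, because $(\pi_n\theta^{m(n)})^{1/n}\to\nu\theta<1$. This proves (b). Combining (b) with (6) gives

$$
\pi_{x+1}\le\mathbb P[R>x]\le\mathbb P[C(t)>x]\le K\theta^{-x}.
$$

Since $\theta$ may be arbitrarily close to $1/\nu$, both $x^{-1}\log\mathbb P[R>x]$ and $x^{-1}\log\mathbb P[C(t)>x]$ tend to $\log\nu<0$, uniformly in $t$. This proves (1) and completes the proof. ∎

## 4. Finite lists

The same estimates give the companion result [3, Theorem 2]. Let $R_N$ have the law of $R$ conditioned on $R\le N$. The transposition rule on $N$ items with this request law is a finite, irreducible, aperiodic Markov chain. Let $C_N$ be its stationary search cost.

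**Corollary.** *Suppose that $\pi$ is a power law and $x<\gamma N$ for a fixed $\gamma<1$, or that $\pi$ is asymptotically geometric and $x<N$. Then, uniformly over such $N$,*

$$
\frac{\log\mathbb P[C_N>x]}{\log\mathbb P[R_N>x]}\to1\qquad\text{as }x\to\infty.
$$

*Proof.* Run the infinite list with requests distributed as $R_N$, and mark its variables with a superscript $N$. The items $i>N$ never move, so $C^N(t)$ converges in law to $C_N$. Since $\mathbb P[R_N=i]\le\pi_i/\pi_1$, the computation in (5) gives

$$
\mathbb P[C^N(t)>x]\le\frac1{\pi_1}\sum_{n\ge1}(\pi_n-\pi_{n+1})\,\mathbb E\,H^N_{n,x}(t).
$$

Every inequality $\pi_n\ge\theta\pi_{n+1}$ remains true for the truncated law, and the lemma allows zero probabilities. So every estimate on $H$ used in Section 3 also holds for $H^N$. Letting $t\to\infty$, we find that $\mathbb P[C_N>x]$ is at most $1/\pi_1$ times the right side of (a) or (b), respectively.

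In the other direction, (6) applied to the truncated law gives $\mathbb P[C_N>x]\ge\mathbb P[R_N>x]$. In the geometric case, $\mathbb P[R_N>x]\ge\pi_{x+1}$. In the power law case,

$$
\mathbb P[R_N>x]\ge\sum_{x<i\le\lceil x/\gamma\rceil}\pi_i,
$$

and this sum, like $\mathbb P[R>x]$, has order $x^{1-\alpha}$. Thus both logarithms are asymptotic to $x\log\nu$ in the geometric case and to $(1-\alpha)\log x$ in the power law case, uniformly in $N$. ∎
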